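\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{mathtools,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sc}{\mathcal{S}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Isometries of $p$-convexified combinatorial spaces]{An elementary approach to the isometries of $p$-convexified combinatorial Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of M. Fakhoury: for $1<p<\infty$, $p\neq 2$, the isometries of a $p$-convexified combinatorial Banach space and of its dual are signed permutations of the basis; and for a generalized Schreier family the isometries are diagonal, even when $p=2$. Both statements come from one identity between the matrix entries of an isometry and those of its inverse. The proof does not distinguish between real and complex scalars. For $p=2$ it also covers the dual space, and it needs no condition on the Schreier families at limit ordinals.
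\end{abstract}

\maketitle

\section{Introduction}

All isometries in this note are linear and onto. The scalar field $\K$ is $\mathbb R$ or $\mathbb C$, a \emph{sign} is a scalar of modulus $1$, and $\N=\{1,2,\dots\}$. We write $(e_i)$ for the unit vector basis of the space $c_{00}$ of finitely supported sequences.

\medskip
Let $\F$ be a \emph{combinatorial family}: its members are finite subsets of $\N$, every singleton is a member, and so is every subset of a member. For $1<p<\infty$, the space $X_{\F,p}$ is obtained by completing $c_{00}$ under the norm
\[ \Vert x\Vert:=\sup_{F\in\F}\Bigl(\sum_{i\in F}\vert x(i)\vert^p\Bigr)^{1/p}.\]
The vectors $e_i$ form a $1$-unconditional basis of $X_{\F,p}$, and the coordinate functionals $e_i^*$ form a basis of $X_{\F,p}^*$ (Fact \ref{shrink}). An operator of the form $e_i\mapsto\omega_ie_{\pi(i)}$, or $e_i^*\mapsto\omega_ie^*_{\pi(i)}$, where the $\omega_i$ are signs and $\pi$ is a permutation of $\N$, is a \emph{signed permutation}. It is \emph{$\F$-compatible} if $\pi(\F)=\F$, and \emph{diagonal} if $\pi$ is the identity.

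\medskip
The isometries were first studied for the exponent $p=1$. Antunes, Beanland and Chu \cite{ABC} showed that they are diagonal for the real Schreier spaces of finite order. Brech, Ferenczi and Tcaciuc \cite{BFT} treated all compact spreading families, among them the generalized Schreier families $\Sc_\alpha$ of Alspach and Argyros \cite{AA}, and Brech and Pi\~na \cite{BP} replaced spreading by a topological condition. The range $1<p<\infty$ was settled by Fakhoury \cite{F}. Our purpose is to give a simpler proof of her main result, \cite[Theorem 1.1]{F}, in the following slightly stronger form.

\begin{theorem}\label{main} Let $1<p<\infty$.
\begin{enumerate}
\item[\rm (1)] If $p\neq 2$ and $\F$ is any combinatorial family, then all isometries of $X_{\F,p}^*$ and of $X_{\F,p}$ are $\F$-compatible signed permutations.
\item[\rm (2)] If $1\leqslant\alpha<\omega_1$, then all isometries of $X_{\Sc_\alpha,p}^*$ and of $X_{\Sc_\alpha,p}$ are diagonal.
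\end{enumerate}
\end{theorem}

The strengthening concerns $p=2$ and $\K=\mathbb R$. In that case the statement about the dual space is left open in \cite{F}, and the proof given there for $X_{\Sc_\alpha,2}$ needs a special choice of the sequence approximating $\alpha$ when $\alpha$ is a limit ordinal. Here every choice is allowed.

\medskip
In \cite{F}, part (1) goes through Milman's theorem, Rainwater's theorem and the fact that isometric embeddings of $\ell_q(2)$ into $\ell_q$ preserve disjointness when $q\neq2$. Part (2) uses Cantor--Bendixson ranks when $p\neq 2$. When $p=2$ it has an independent proof in eight steps, with a further argument for limit ordinals, based on the description of the extreme points of the ball of $X_{\Sc_\alpha,2}$ in \cite{ABC} and on the structure of maximal Schreier sets. For complex scalars, \cite{F} also gives proofs by the Kalton--Wood theory \cite{KW}. A later paper \cite{F2} describes the distance-preserving bijections of the unit sphere of the real space $X_{\Sc_\alpha,p}$.

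We use none of these tools; the Hahn--Banach theorem, H\"older's inequality and the strict convexity of $\ell_q$ suffice. Let $q$ be the exponent conjugate to $p$. The main observation is that if $a$ is a non-zero matrix entry of an isometry $J$ of $X_{\F,p}^*$, and $b$ is the entry of $J^{-1}$ in the transposed position, then
\[ \vert b\vert=\vert a\vert^{q-1}.\]
By symmetry $\vert a\vert=\vert b\vert^{q-1}$, so $\vert a\vert=1$ unless $p=2$. This gives (1). When $p=2$, the identity still shows that two non-zero entries in one column of $J$ yield a transposition preserving $\F$, and this gives (2).

\medskip
Several ingredients are borrowed. Working with the extreme points of the dual ball is the method of \cite{BFT}, \cite{BP} and \cite{F}. The statements of Facts \ref{norms} and \ref{shrink} and of Lemma \ref{ext} are in \cite{F}; we prove them by standard direct arguments. Lemma \ref{key} applies the classical principle that isometries preserve derivatives of the norm (see \cite{FJ}). Other debts are indicated where they occur. We do not consider the more general spaces of \cite{F}, in which $\ell_p$ is replaced by another sequence space.

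\medskip
Section \ref{general} contains the lemmas valid for every family, and the proof of (1). Part (2) is proved in Section \ref{schreier}. In Section \ref{more} we note that the same argument gives a characterization due to Brech and Tcaciuc.

\section{General families}\label{general}

We fix a combinatorial family $\F$ and conjugate exponents $p,q\in(1,\infty)$, and we put $X:=X_{\F,p}$. The value $p=2$ is allowed until Section \ref{proof1}.

A functional $f\in X^*$ is identified with the sequence $f(i):=f(e_i)$, and its support is $\supp f:=\{i;\; f(i)\neq0\}$. A set $A\subseteq\N$ is \emph{admissible} if all its finite subsets belong to $\F$. In particular, the finite admissible sets are the members of $\F$. A functional is \emph{admissible} if its support is.

\subsection{The dual norm and the dual basis}

\begin{fact}\label{norms} Every $f\in X^*$ satisfies $\Vert f\Vert_{\ell_q}\leqslant\Vert f\Vert$, with equality if $f$ is admissible.
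\end{fact}
\begin{proof} The inequality holds because $\Vert x\Vert\leqslant\Vert x\Vert_{\ell_p}$ on $c_{00}$. If $f$ is admissible and $x\in c_{00}$, then $\supp f\cap\supp x\in\F$, so H\"older's inequality gives $\vert f(x)\vert\leqslant\Vert f\Vert_{\ell_q}\Vert x\Vert$.
\end{proof}

The next fact ensures that an isometry of $X^*$ is determined by its values at the $e_i^*$.

\begin{fact}\label{shrink} For every $f\in X^*$, the series $\sum f(i)e_i^*$ converges to $f$ in norm.
\end{fact}
\begin{proof} The norm of $f-\sum_{i\leqslant n}f(i)e_i^*$ is that of the restriction of $f$ to ${\rm span}(e_i;\; i>n)$. If it does not tend to $0$, there are $\varepsilon>0$ and disjointly supported unit vectors $x_1,x_2,\ldots\in c_{00}$ with $f(x_k)\geqslant\varepsilon$. The definition of the norm gives $\Vert x_1+\dots+x_N\Vert^p\leqslant N$. Hence $N\varepsilon\leqslant\Vert f\Vert N^{1/p}$ for all $N$, which is impossible.
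\end{proof}

\subsection{Extreme points}

\begin{lemma}\label{ext} A functional $f$ of norm $1$ is an extreme point of $B_{X^*}$ if and only if it is admissible. Consequently, isometries of $X^*$ map admissible functionals to admissible functionals.
\end{lemma}
\begin{proof} By Fact \ref{norms}, $B_{X^*}\subseteq B_{\ell_q}$. If $f$ is admissible then $\Vert f\Vert_{\ell_q}=1$, so $f$ is extreme even in $B_{\ell_q}$, by strict convexity.

Conversely, let $f$ be extreme, and let $G$ be a finite set not in $\F$. We must show that $f(i)=0$ for some $i\in G$. Put $Q_ix:=x-x(i)e_i$. Each member of $\F$ omits a point of $G$, so
\[ \Vert x\Vert=\max_{i\in G}\Vert Q_ix\Vert\qquad (x\in X).\]
Thus $x\mapsto(Q_ix)_{i\in G}$ embeds $X$ isometrically into a finite $\ell_\infty$-sum of copies of $X$. By the Hahn--Banach theorem, $f=\sum_{i\in G}g_i\circ Q_i$ for some $g_i\in X^*$ with $\sum_{i\in G}\Vert g_i\Vert=1$. So $f$ is a convex combination of the functionals $(g_i/\Vert g_i\Vert)\circ Q_i$ with $g_i\neq0$, which lie in $B_{X^*}$. Being extreme, $f$ equals one of them, and then $f(i)=0$ for the corresponding $i$.

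The last assertion follows by homogeneity, since isometries preserve extreme points.
\end{proof}

\begin{corollary}\label{single} Let $J$ be an isometry of $X^*$ such that every $Je_n^*$ is supported on a single point. Then $J$ is an $\F$-compatible signed permutation.
\end{corollary}
\begin{proof} We have $Je_n^*=\omega_ne^*_{\pi(n)}$ for some signs $\omega_n$ and some map $\pi:\N\to\N$. This map is injective because $J$ is, and surjective because the $Je_n^*$ span a dense subspace of $X^*$. For a finite set $F$, Lemma \ref{ext} shows that $\sum_{n\in F}e_n^*$ is admissible if and only if its image under $J$ is. This means that $F\in\F$ if and only if $\pi(F)\in\F$.
\end{proof}

\subsection{An isometry and its inverse}

\begin{lemma}\label{key} Let $J$ be an isometry of $X^*$, let $m,n\in\N$, and put
\[ a:=(Je_n^*)(m),\qquad b:=(J^{-1}e_m^*)(n).\]
If one of $a,b$ is non-zero, then $\vert b\vert=\vert a\vert^{q-1}$ and $\vert a\vert=\vert b\vert^{q-1}$. In particular,
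\begin{equation}\label{sym} m\in\supp Je_n^*\iff n\in\supp J^{-1}e_m^*.\end{equation}
\end{lemma}
\begin{proof} Exchanging $(J,n)$ and $(J^{-1},m)$ if necessary, assume that $a\neq0$. The functional $f:=Je_n^*$ has norm $1$, and it is admissible by Lemma \ref{ext}. As $m\in\supp f$, the functional $f+te_m^*$ is admissible for every $t\in\K$. So Fact \ref{norms} gives
\[ \vert 1+tb\vert^q\leqslant\Vert e_n^*+tJ^{-1}e_m^*\Vert^q=\Vert f+te_m^*\Vert^q=1-\vert a\vert^q+\vert a+t\vert^q.\]
Both ends equal $1$ at $t=0$. Expanding them to first order, we get
\[ {\rm Re}(tb)\leqslant\vert a\vert^{q-2}\,{\rm Re}(t\bar a)+o(\vert t\vert)\qquad\hbox{as $t\to0$ in $\K$}.\]
Since $t$ may tend to $0$ from any direction, $b=\vert a\vert^{q-2}\bar a$. Hence $\vert b\vert=\vert a\vert^{q-1}\neq0$, and the same argument applied to $J^{-1}$ gives $\vert a\vert=\vert b\vert^{q-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{main} (1)}\label{proof1}
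In both parts of Theorem \ref{main} it is enough to treat the dual space. Indeed, if $T$ is an isometry of $X$ then $T^*$ is an isometry of $X^*$, and if $T^*e_n^*=\omega_ne_{\pi(n)}^*$ for all $n$, then $Te_{\pi(n)}=\omega_ne_n$ for all $n$.

\smallskip
Let $p\neq2$, and let $J$ be an isometry of $X^*$. By Lemma \ref{key}, each non-zero coordinate $a$ of $Je_n^*$ satisfies $\vert a\vert=\vert a\vert^{(q-1)^2}$. As $(q-1)^2\neq1$, this forces $\vert a\vert=1$. Since $0<\Vert Je_n^*\Vert_{\ell_q}\leqslant1$, there is exactly one such coordinate, and Corollary \ref{single} applies. \qed

\section{Schreier families}\label{schreier}

\subsection{The families $\Sc_\alpha$}
We write $E<F$ when $\max E<\min F$, and $[m,n]$ for the (possibly empty) set of integers $i$ with $m\leqslant i\leqslant n$. For each countable limit ordinal $\alpha$, fix any strictly increasing sequence of ordinals $(\alpha_k)_{k\in\N}$ with supremum $\alpha$. Every $\Sc_\alpha$ contains the empty set, and its non-empty members are:
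\begin{itemize}
\item the singletons, if $\alpha=0$;
\item the unions of non-empty sets $E_1<\dots<E_r$ in $\Sc_\beta$ with $r\leqslant\min E_1$, if $\alpha=\beta+1$;
\item the sets $F$ such that $F\in\Sc_{\alpha_k}$ for some $k\leqslant\min F$, if $\alpha$ is a limit ordinal.
\end{itemize}

We need only the familiar fact that these families are hereditary, spreading and compact. We recall the proof for completeness.

\begin{fact}\label{regular} Each $\Sc_\alpha$ is a combinatorial family with the following properties.
\begin{enumerate}
\item[\rm (a)] If $F\in\Sc_\alpha$, $i\in F$, $j\notin F$ and $i<j$, then $(F\setminus\{i\})\cup\{j\}\in\Sc_\alpha$.
\item[\rm (b)] Every infinite set $A\subseteq\N$ has a finite initial segment which is not in $\Sc_\alpha$.
\end{enumerate}
\end{fact}
\begin{proof} An immediate induction shows that $\Sc_\alpha$ is a combinatorial family, and that $\sigma(F)\in\Sc_\alpha$ whenever $F\in\Sc_\alpha$ and $\sigma:F\to\N$ is strictly increasing with $\sigma(i)\geqslant i$ for all $i$. This implies (a).

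We prove (b) by induction, the case $\alpha=0$ being clear. Let $s:=\min A$. If $\alpha$ is a limit ordinal, any long enough initial segment of $A$ lies outside $\Sc_{\alpha_1},\dots,\Sc_{\alpha_s}$, hence outside $\Sc_\alpha$. If $\alpha=\beta+1$, take an initial segment of the form $G_1\cup\dots\cup G_s$, where $G_1<\dots<G_s$ are not in $\Sc_\beta$. Whenever it is cut into at most $s$ successive pieces, some $G_i$ remains uncut, and the piece containing $G_i$ is not in $\Sc_\beta$. So this segment is not in $\Sc_\alpha$.
\end{proof}

\subsection{The case $p\neq2$}
In view of part (1), Theorem \ref{main} (2) for $p\neq2$ follows from the next lemma. Its statement is known: it underlies \cite[Section 4]{BFT}, and it is proved in \cite{F} with Cantor--Bendixson ranks, following \cite{BP}. We deduce it directly from the implication (\ref{shift}), which is a variant of \cite[Fact 3.4]{F}.

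\begin{lemma}\label{rigid} If $1\leqslant\alpha<\omega_1$ and $\pi$ is a permutation of $\N$ with $\pi(\Sc_\alpha)=\Sc_\alpha$, then $\pi$ is the identity.
\end{lemma}
\begin{proof} We first show, by induction on $\alpha\geqslant1$, that for $n\in\N$ and $l\geqslant n+2$,
\begin{equation}\label{shift} F:=\{n\}\cup[n+2,l-1]\in\Sc_\alpha\quad\Longrightarrow\quad[n+1,l]\in\Sc_\alpha.\end{equation}
If $\alpha=\beta+1$ with $\beta\geqslant0$, then $F$ is a union of at most $n$ successive members of $\Sc_\beta$. Replace $n$ by $n+1$ in the first of them, using Fact \ref{regular}~(a), and append $\{l\}$. This writes $[n+1,l]$ as a union of at most $n+1$ successive members of $\Sc_\beta$, as required. If $\alpha$ is a limit ordinal, then $F\in\Sc_{\alpha_k}$ for some $k\leqslant n+1$ with $\alpha_k\geqslant1$: take $k=2$ if $F$ is a singleton, and the $k$ given by the definition otherwise. By induction $[n+1,l]\in\Sc_{\alpha_k}$, and so $[n+1,l]\in\Sc_\alpha$.

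Now suppose that $\pi$ is not the identity, so that $\pi(n+1)<\pi(n)$ for some $n$. By Fact~\ref{regular}~(b), there is a least $l\geqslant n+2$ such that $\{n\}\cup G\notin\Sc_\alpha$, where $G:=[n+2,l]$. By (\ref{shift}) we have $\{n+1\}\cup G\in\Sc_\alpha$, hence $\{\pi(n+1)\}\cup\pi(G)\in\Sc_\alpha$. Fact~\ref{regular}~(a) then gives $\{\pi(n)\}\cup\pi(G)\in\Sc_\alpha$. So $\{n\}\cup G\in\Sc_\alpha$, a contradiction.
\end{proof}

\subsection{The case $p=2$}
Say that two integers $j\neq k$ are \emph{twins} for a combinatorial family $\F$ if $F\cup\{j,k\}\in\F$ for every $F\in\F$ that meets $\{j,k\}$. In that case the transposition of $j$ and $k$ preserves $\F$, because $\F$ is closed under subsets.

The next lemma holds for every $\F$ and every $p\in(1,\infty)$. The use of a generic linear combination in its proof comes from \cite[Fact 2.11]{F}.

\begin{lemma}\label{twins} If $J$ is an isometry of $X_{\F,p}^*$ and $n\in\N$, then any two distinct points $j,k$ of $\supp Je_n^*$ are twins.
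\end{lemma}
\begin{proof} For $A\subseteq\N$, put $J[A]:=\bigcup_{i\in A}\supp Je_i^*$. We claim that $J[A]$ is admissible whenever $A$ is. Since admissibility is tested on finite subsets, we may assume that $A$ is finite. For any functionals $f,g$, we have $\supp(f+tg)=\supp f\cup\supp g$ for all but countably many $t\in\K$. Hence $J[A]=\supp Jh$ for some $h\in{\rm span}(e_i^*;\; i\in A)$, and the claim follows from Lemma \ref{ext}. It applies equally to $J^{-1}$.

Let $F\in\F$ meet $\{j,k\}$. By the claim, $A:=J^{-1}[F]$ and $J[A]$ are admissible. By (\ref{sym}) we have $n\in A$, so $j,k\in J[A]$. Also $F\subseteq J[A]$: given $m\in F$, choose $i\in\supp J^{-1}e_m^*\subseteq A$; then $m\in\supp Je_i^*$ by (\ref{sym}). Therefore $F\cup\{j,k\}\in\F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)] Let $J$ be an isometry of $X_{\Sc_\alpha,p}^*$. By Lemma \ref{rigid}, no transposition preserves $\Sc_\alpha$, so $\Sc_\alpha$ has no twins. By Lemma \ref{twins} and Corollary \ref{single}, $J$ is an $\Sc_\alpha$-compatible signed permutation, and by Lemma \ref{rigid} it is diagonal. The statement for $X_{\Sc_\alpha,p}$ follows by taking adjoints, as in Section \ref{proof1}.
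\end{proof}

\section{More about the case $p=2$}\label{more}

Lemma \ref{twins} also identifies the families for which Theorem \ref{main} (1) remains true at $p=2$. The equivalence of (ii) and (iii) below is a result of C. Brech and A. Tcaciuc. It is reported in \cite[Proposition 4.1]{F}, where the complex case is proved by means of \cite{KW}.

\begin{proposition} For a combinatorial family $\F$, the following conditions are equivalent:
\begin{enumerate}
\item[\rm (i)] all isometries of $X_{\F,2}^*$ are signed permutations;
\item[\rm (ii)] all isometries of $X_{\F,2}$ are signed permutations;
\item[\rm (iii)] $\F$ has no twins.
\end{enumerate}
\end{proposition}
\begin{proof} Lemma \ref{twins} and Corollary \ref{single} show that (iii) implies (i), and (i) implies (ii) by taking adjoints. Finally, if $j$ and $k$ are twins, the supremum defining the norm of $X_{\F,2}$ may be restricted to the members of $\F$ that contain both of them or neither. Every rotation of the coordinates $j,k$ is then an isometry, so (ii) fails.
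\end{proof}

\end{document}
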